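# The Fisher–KPP equation on general river networks: persistence, invasion and retreat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compactly supported solutions of the Fisher–KPP equation with drift on unbounded metric graphs, with heterogeneous and time-periodic coefficients. Every solution converges to zero or to the smallest positive periodic solution. For an arbitrary compact network with finitely many infinite branches attached, we prove convergence to travelling waves in the branches. We locate every invasion front up to $o(1)$ and, off the extinction threshold, every retreat front. A population that is washed out can retreat at an anomalous speed, with a logarithmic correction set by the whole network. Finally, we give a sharp condition on the cycles of a network under which fast flow implies washout at every spatial scale. Islands and out-of-phase tributaries allow persistence at arbitrarily high flow speeds.

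## 1. Introduction

### 1.1 Previous results

Does a species introduced into a river system persist, and how does it spread? Du, Lou, Peng and Zhou [DLPZ] studied $u_t=u_{xx}-b_eu_x+u(1-u)$ on two or three half-lines meeting at a vertex, with constant flow speeds $b_e$. By classifying the steady states in the phase plane they proved a trichotomy:

- if all speeds are at least $2$, the population is washed out;
- if all upstream speeds are below $2$, it tends to $1$;
- otherwise it tends to a positive steady state below $1$.

They left open general reactions, spreading speeds and profiles, and heterogeneous or seasonal rivers, for which "new techniques need to be developed". To my knowledge, theirs is still the best result for this model on unbounded networks.

Several neighbouring problems are understood. On finite trees a principal eigenvalue decides persistence [Ra, JPS]. Bistable fronts without flow on graphs with finitely many infinite branches are studied in [MJ]. Logarithmic front corrections are known on the line [Br, Zh], on discrete regular trees [AMPP, Hu], and, up to $O(1)$, on the line with a moving jump in the growth rate [LW]. Rossi and Tough [RT, §1.2] proved that compactly supported solutions in Euclidean domains converge to zero or to the minimal positive steady state. Their equation is autonomous and self-adjoint, and they note that the underlying stability property might fail without self-adjointness.

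### 1.2 Setting

A *network* $G$ is a connected, non-compact, locally finite metric graph whose edge lengths are bounded below. Edges may be half-lines. We consider

$$u_t=Lu+u\,g(t,x,u),\qquad Lu=D(t,x)u_{xx}-b(t,x)u_x .\tag{1}$$

At each vertex $v$, the solution is continuous and $\sum_{e\ni v}a_{e,v}(t)\,\partial_eu=\nu_v(t)u$, where $\partial_e$ is the derivative pointing into the edge $e$.

All coefficients are $T$-periodic in $t$ and smooth on each closed edge. We assume that $D>0$, $a_{e,v}>0$, $\nu_v\ge0$, that $D$ and $b$ are bounded, and that

$$\partial_ug<0,\qquad \sup g(\cdot,\cdot,0)<\infty,\qquad g(\cdot,\cdot,1)\le0 .$$

The initial datum $u_0\not\equiv0$ is continuous and compactly supported, with $0\le u_0\le1$.

A *KPP function* is a smooth $f$ on $[0,\infty)$ with $f(0)=f(1)=0$ and $(f(s)/s)'<0$. The habitat is *uniform* if all $\nu_v=0$ and $ug=f(u)$ everywhere. This places no restriction on $D$ and $b$.

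Exhaust $G$ by compact connected sets $G_n\subset\operatorname{int}G_{n+1}$ whose boundaries contain no vertex. Let $(\gamma_n,\varphi_n)$ be the principal $T$-periodic Dirichlet eigenpair on $G_n$ of

$$\varphi_t-L\varphi-g(t,x,0)\varphi=\gamma\varphi.\tag{2}$$

The $\gamma_n$ decrease strictly to a finite limit, which we call $\gamma$.

### 1.3 New results

**Theorem 1 (selection).** *If $\gamma\ge0$, then $u\to0$ locally uniformly as $t\to\infty$. If $\gamma<0$, then (1) has a smallest positive $T$-periodic solution $p$, and $u-p\to0$ locally uniformly.*

*The same holds for the Dirichlet problem in any domain of $\mathbb R^d$, for any elliptic $L=\sum a_{ij}\partial_{ij}+b\cdot\nabla$ with smooth $T$-periodic coefficients.*

Thus neither self-adjointness nor autonomy is needed for selection. We call the case $\gamma\ge0$ *washout*, and set $p=0$ in that case.

**Corollary 2 (trichotomy on every network).** *Let the habitat be uniform and let $r=f'(0)$. There are thresholds $0\le\lambda\le\Lambda\le\infty$, independent of $f$, such that $p=0$ if and only if $r\le\lambda$; $\;0<p<1$ if $\lambda<r<\Lambda$; and $p\equiv1$ if $r>\Lambda$.*

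This parallels the transient, weakly recurrent and strongly recurrent phases of branching Markov chains [Mü].

A network has *finite type* if it consists of a compact *core* and finitely many half-lines, called *reaches*, on which

$$u_t=u_{xx}-b_j(t)u_x+f(u).$$

Here $x\ge0$ is the distance from the core and $f$ is a KPP function with $f'(0)=1$. The topology and the coefficients of the core are arbitrary. Let $\beta_j$ be the time average of $b_j$, so that inflows have $\beta_j<0$. Put

$$\xi=x-\int_0^t(b_j-\beta_j)=x+O(1).$$

For $c\ge2$, let $U_c$ be the travelling wave: $U_c''+cU_c'+f(U_c)=0$, $U_c(-\infty)=1$, $U_c(0)=\frac12$, $U_c(\infty)=0$.

**Theorem 3 (fronts).** *Let $G$ have finite type. Then $\gamma\le\beta_j^2/4-1$ for every $j$. In a uniform habitat, $p\equiv1$ if and only if all $\beta_j>-2$.*

*Fix a reach and write $\beta=\beta_j$. There are constants $C^\pm$, depending on $u_0$ and $j$, such that the following hold as $t\to\infty$, with*

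$$X^+(t)=(\beta+2)t-\tfrac32\log t+C^+ .$$

**(a)** *If $\beta\le-2$, then $u=p+o(1)$ uniformly on the reach.*

**(b)** *If $\beta>-2$ and $\gamma<0$, then $u=p\,U_2(\xi-X^+)+o(1)$ uniformly on the reach.*

**(c)** *If $\beta>-2$ and $\gamma=0$, then $u=U_2(\xi-X^+)+o(1)$ uniformly for $\xi\ge\varepsilon t$, for every $\varepsilon>0$.*

**(d)** *If $\beta>-2$ and $\gamma>0$ (so that $\beta>2$), then uniformly on the reach*

$$u=U_c(X^--\xi)\,U_2(\xi-X^+)+o(1),\qquad X^-(t)=(\beta-c)t+\tau\log t+C^- ,$$

*where $c$ and $\tau$ are as follows.*

| regime | $c$ | retreat speed $\beta-c$ | $\tau$ |
|---|---|---|---|
| $\gamma>\beta-2$ | $2$ | $\beta-2$ | $3/2$ |
| $\gamma=\beta-2$ | $2$ | $\beta-2$ | $(1+\alpha)/2$ |
| $\gamma<\beta-2$ | $\kappa+1/\kappa$ | $\gamma/\kappa$ | $\alpha/\kappa$ |

*Here $\kappa=\beta/2-\sqrt{\beta^2/4-1-\gamma}$. The exponent $\alpha\in\{0,\frac12,\frac32\}$ depends only on the linearised equation, and $u\asymp t^{-\alpha}e^{-\gamma t}$ on the core.*

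The last theorem says when flow speeds alone decide washout. A *conservative river* is a network of finite type with uniform habitat and $D=1$, in which each edge is oriented and has a constant cross-section $a_{e,v}=a_e$ and a speed $b_e(t)\ge0$. We require $\sum_{\rm in}a_eb_e=\sum_{\rm out}a_eb_e$ at each vertex. Let $\ell_e$ be the length of $e$.

**Theorem 4 (topology and seasons).** *Let $G$ be a conservative river.*

**(a)** *Suppose the flow is steady, and let $MG$ be the network with all lengths multiplied by $M$. Washout occurs on $MG$ for every $M>0$ if and only if all $b_e\ge2$ and every cycle, traversed in either direction, satisfies*

$$\sum_{e\text{ with the flow}}\ell_e\kappa_e^-\ \le\sum_{e\text{ against the flow}}\ell_e\kappa_e^+,\qquad \kappa_e^\pm=\tfrac12\Big(b_e\pm\sqrt{b_e^2-4}\Big).\tag{3}$$

*Otherwise the population persists for all large $M$.*

**(b)** *On a tree, washout occurs if $\min_eb_e(t)$ has time average at least $2$. On any star with synchronous flow $b_e(t)=s(t)\bar b_e$, the trichotomy of [DLPZ] holds with mean speeds in place of speeds. On a star with steady flow, $\gamma=\min_eb_e^2/4-1$, and $\alpha=\frac32$ unless all speeds are equal.*

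**(c)** *For every $B>0$ there is a periodic flow on a Y-shaped river with all mean speeds at least $B$ in which the population persists.*

**Examples.** In the two-branch model of [DLPZ], take upstream speed $3$ and downstream speed $5$. The rear edge of the population is at $\frac52t+3\log t+C+o(1)$, and its profile is $U_{5/2}$. In a uniform river of speed $5$ it would be at $3t+\frac32\log t+C+o(1)$.

Next, let a river of speed $b\ge2$ split around an island into two channels of the same speed, with lengths $\ell_1\ge b^2\ell_2$. Then (3) fails. A large island of this shape therefore sustains the population, although there is no slow water and no recirculation.

**What remains open.** When $\gamma=0$, we locate the rear edge only up to $o(t)$. On networks not of finite type, we do not decide whether $p\equiv1$ when $r=\Lambda>\lambda$.

**Sources of ideas.** Section 2 uses the notion of a subcritical operator [Pi]. Section 5 adapts threshold resolvent expansions [JK] to a non-self-adjoint period map. The anomalous retreat is a form of nonlocal pulling [HS, GL]. Comparison with a whole-line solution along a moving boundary is used in [LW], where the logarithmic coefficients corresponding to $\alpha=\frac32$ also appear.

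## 2. Selection

We use the standard linear theory: solvability and Schauder estimates on graphs [vB], the comparison and strong maximum principles [JPS, DLPZ], and periodic principal eigenvalues [He].

Solutions with nonnegative data are constructed as increasing limits of Dirichlet solutions on $G_n$. They lie below every nonnegative supersolution with larger data. In $\mathbb R^d$ we take the $G_n$ smooth, and this construction defines the Dirichlet solution.

On a network, comparison also holds for arbitrary bounded subsolutions, by the Phragmén–Lindelöf argument. Indeed, there is a function that tends to infinity, has bounded first and second derivatives, and is constant near each vertex.

**Lemma 5.** *Equation (2), with $\gamma=\lim\gamma_n$, has a positive periodic solution $\varphi$ on $G$.*

*Proof.* Normalise $\varphi_n(0,o)=1$ at a point $o\in\operatorname{int}G_1$. Fix $l$ and let $n>l+1$. Suppose $\varphi_n(t,y)=M$ with $t\in[0,T]$ and $y\in\partial G_l$. Since $y$ is not a vertex, the classical Harnack inequality gives $\varphi_n(2T,\cdot)\ge M/C$ in a fixed neighbourhood of $y$. Comparison with a Dirichlet solution on $G_{l+1}$ gives $1=\varphi_n(3T,o)\ge M/C'$. So the $\varphi_n$ are uniformly bounded on $\partial G_l$.

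The periodic function $\varphi_n/\varphi_{l+1}$ solves an equation with negative zero-order coefficient $\gamma_n-\gamma_{l+1}$. Its maximum over $G_l$ is therefore attained on $\partial G_l$. Thus the $\varphi_n$ are locally bounded, and a subsequence converges to the required $\varphi$. ∎

**Lemma 6.** *If $h>0$ is a periodic supersolution of (1), then $\limsup_{t\to\infty}(u-h)\le0$ locally uniformly.*

*Proof.* Fix $\varepsilon>0$. Put $H=(1+\varepsilon)h$ and $Q=g(t,x,H)$, so that $Q<g(t,x,h)$. Wherever $u>H$,

$$(\partial_t-L)(u-H)\le Qu-g(t,x,h)H\le Q(u-H).$$

The same holds for the Dirichlet approximations of $u$. Hence $u\le H+z$, where $z_t=Lz+Qz$ and $z(0)=u_0$.

Let $\mathcal P$ be the period map of this linear equation and let $h_0=h(0,\cdot)$. Since $h$ is a strict supersolution, $k=h_0-\mathcal Ph_0$ is positive everywhere. As $u_0$ has compact support, $u_0\le Ck$. Telescoping gives

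$$\sum_{n\ge0}\mathcal P^nu_0\le C\sum_{n\ge0}\mathcal P^nk\le Ch_0 .$$

Thus $\sum_nz(t+nT,x)\le Ch(t,x)$. By parabolic estimates, $z\to0$ locally uniformly. Now let $\varepsilon\to0$. ∎

**Proof of Theorem 1.** If $\gamma\ge0$, then $\delta\varphi$ is a supersolution for every $\delta>0$, and Lemma 6 gives $u\to0$.

If $\gamma<0$, choose $l$ with $\gamma_l<0$. For small $\delta$, the function $\delta\varphi_l$ is a subsolution on $G_l$, and $\delta\varphi_l(0)\le u(T)$. Let $\underline u$ be the solution with datum $\delta\varphi_l(0)$, extended by zero. Then $\underline u(T)\ge\underline u(0)$. So $\underline u(t+nT)$ increases to a periodic solution $p$ with $0<p\le1$, and $\liminf(u-p)\ge0$ locally uniformly.

Lemma 6 gives $\limsup(u-q)\le0$ for every positive periodic solution $q$. Hence $p\le q$, and taking $q=p$ gives $u-p\to0$. ∎

**Proof of Corollary 2.** The number $\lambda=\gamma+r\ge0$ does not depend on $f$. Call $\mu\ge0$ *admissible* if there is a continuous periodic $h\not\equiv1$, with $0<h\le1$, that is a supersolution of $h_t=Lh+\mu h$ on $\{h<1\}$. Let $\Lambda$ be the supremum of the admissible $\mu$. The choice $h=\min(1,\delta\varphi)$, with $\delta$ small, shows that $\Lambda\ge\lambda$.

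If $\lambda<r<\Lambda$, take an admissible $\mu\ge r$. A solution starting below the corresponding $h$ stays below it. Hence $p\le h$, and $p<1$ by the strong maximum principle.

Conversely, suppose $p>0$ and $p\not\equiv1$. Then $\inf p=0$, since otherwise comparison with $\dot y=f(y)$ would give $p\equiv1$. The function $\min(1,p/\delta)$ shows that $f(\delta)/\delta$ is admissible for all $\delta\in(0,1)$. Hence $r\le\Lambda$. ∎

We record two bounds for later use. Both $u$ and the solution of the linearised equation with the same datum are at most

$$Ce^{-\gamma t}\varphi .\tag{4}$$

If $\gamma\ge0$, then $g(t,x,u)-g(t,x,0)\to0$ locally uniformly. So for each $\varepsilon>0$ and all large $l$ there is $\delta>0$ with

$$u\ge\delta e^{-(\gamma+\varepsilon)t}\varphi_l\quad\text{on }G_l,\quad t\ge1.\tag{5}$$

## 3. Estimates on a reach

From now on $G$ has finite type. On a reach the equation reads $u_t=u_{\xi\xi}-\beta u_\xi+f(u)$. In either coordinate $y=\pm(\xi-\beta t)$ it becomes

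$$w_t=w_{yy}+f(w).\tag{6}$$

Since $f(s)/s$ decreases, $f'\le1$ and $f$ is subadditive. So sums of nonnegative supersolutions, and their multiples by constants at least $1$, are supersolutions. Multiples of solutions by constants in $(0,1]$ are subsolutions. We use three elementary facts.

**Barrier.** *If $\mu\ge1+k^2-\beta k$ and $u\le Ce^{\mu t}$ at $x=0$, then $u\le C'e^{kx+\mu t}$ on the reach.*

Indeed, $e^{k\xi+\mu t}$ is a supersolution of the linearised equation.

**Filling.** *Let $w>0$ be a supersolution of (6) between two Lipschitz curves, for $t\ge t_0$. Suppose $w$ is bounded below by a positive constant on both curves. Then for each $\varepsilon>0$ there is $R$ such that $w\ge1-\varepsilon$ at all points between the curves with $t\ge t_0+R$ and at distance at least $R$ from both.*

Small constants are subsolutions, so $w\ge\delta>0$ between the curves. The solution equal to $\delta$ on the parabolic boundary of a large square is close to $1$ at the midpoint of the top side. Comparison with it proves the claim.

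**Spreading.** *Let $y=\xi-\beta t$ and $\max(-\beta,-2)<c_1<c_2<2$. Every positive supersolution $h$ on the reach satisfies $\liminf_{t\to\infty}\inf_{c_1t\le y\le c_2t}h\ge1$.*

Take $\max(-\beta,-2)<c<2$ and $0<\varepsilon^2<1-c^2/4$, and put $z=y-ct-y_0$. For small $\delta$, the function $\delta e^{-cz/2}\sin\varepsilon z$ is a subsolution on $0\le z\le\pi/\varepsilon$. For large $y_0$ this interval stays in the reach. So $h$ is bounded below along a ray of each such speed $c$, and Filling applies.

**Proof of the opening assertions of Theorem 3 and of (a).** For large $\xi_0$, the function

$$e^{(1-\beta^2/4-\varepsilon^2)t+\beta\xi/2}\sin\varepsilon(\xi-\xi_0)$$

solves the linearised equation on $\xi_0\le\xi\le\xi_0+\pi/\varepsilon$ and vanishes at both ends. So it is at most $Ce^{-\gamma t}\varphi$. Letting $\varepsilon\to0$ gives $\gamma\le\beta^2/4-1$.

If $\beta\le-2$, Barrier with $k=-1$ and $\mu=0$ gives $u\le Ce^{-x}$, and hence $p\le Ce^{-x}$. With Theorem 1 this proves (a). It also shows that $p\not\equiv1$.

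Suppose the habitat is uniform and all $\beta_j>-2$. By Spreading and periodicity, every positive periodic supersolution $h$ has $\inf h>0$. Comparison with $\dot y=f(y)$ then gives $h\ge1$. If $\gamma\ge0$, this fails for $h=\delta\varphi$ with $\delta$ small. So $\gamma<0$ and $p\equiv1$. ∎

## 4. Bramson's theorem with a source term

Write $U=U_2$ and $m(t)=2t-\frac32\log(1+t)$. We use the following classical result [Br]; see [Zh] for a PDE proof.

**Bramson's theorem.** *Let $w$ solve (6) on $\mathbb R$, with $0\le w_0\le1$ and $\liminf_{y\to-\infty}w_0>0$.*

1. *If $w_0=O(e^{-\theta y})$ for some $\theta>1$, then $w(t,m(t)+z)\to U(z-a)$ uniformly in $z$, for some $a\in\mathbb R$.*
2. *Suppose $w_0=Ay^{-\alpha}e^{-\kappa y}$ for large $y$, with $A>0$, $0<\kappa\le1$ and $\alpha<2$. Put $c=\kappa+1/\kappa$. Then $w(t,ct-\tau\log t+z)\to U_c(z-a)$ uniformly in $z$, for some $a\in\mathbb R$. Here $\tau=\alpha/\kappa$ if $\kappa<1$, and $\tau=(1+\alpha)/2$ if $\kappa=1$.*

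We also use the standard facts $-1<U'/U<0$ and $U(y)\le Ce^{-y/2}$.

For $\theta>1$, let $V$ solve (6) with $V(0,y)=\min(1,e^{-\theta y})$. Then

$$V(t,y)\le Ce^{-(y-m(t))/2}\qquad(t\ge0,\ y\in\mathbb R).\tag{7}$$

This follows from the steepness argument of Kolmogorov, Petrovskii and Piskunov. The function $V(0,\cdot)$ minus any translate of $U$ changes sign exactly once, from $+$ to $-$, and no new sign change can appear. So if $V(t,Y(t))=\frac12$, then $V(t,y)\le U(y-Y(t))$ for $y\ge Y(t)$. By Bramson's theorem $Y-m$ is bounded, and (7) follows.

The next lemma lets us treat the rest of the network as a source term.

**Lemma 7.** *Let $w:[1,\infty)\times\mathbb R\to[0,1]$ solve $w_t=w_{yy}+f(w)+E$. Suppose that for some $\theta>1$ and $\sigma\in(1,2)$,*

$$w(1,y)\le Ce^{-\theta y},\qquad |E(t,y)|\le Ce^{-\theta(y-\sigma t)} .$$

*Suppose also that $w\to1$ uniformly on $\sigma t\le y\le c't$ for every $c'\in(\sigma,2)$. Then there is $a\in\mathbb R$ such that $w(t,m(t)+z)\to U(z-a)$ uniformly for $z\ge-M$, for every $M$.*

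*Proof.* Put $\delta=2-\sigma$. For integers $n\ge1$, let $w_n$ solve (6) for $t\ge n$ with

$$w_n(n,\cdot)=\max\big(w(n,\cdot),\mathbf 1_{y\le\sigma n}\big).$$

Since $f'\le1$, comparison with the linear equation gives

$$|w-w_n|\le\min\big(1,Ce^{-\theta(y-\sigma n)}\big)\qquad(n\le t\le n+1),\tag{8}$$

with $C$ independent of $n$. A bound of the same form therefore holds for $|w_{n+1}-w_n|$ at time $n+1$. By subadditivity,

$$|w_{n+1}-w_n|(t,y)\le V(t-n-1,\,y-\sigma n-C)\qquad(t\ge n+1).$$

We have $m(t)-m(t-n-1)\ge2n-\frac32\log(n+2)$. By (7), at $y=m(t)+z$ the right side is at most $C(n+2)^{3/4}e^{-\delta n/2-z/2}$. The right side of (8) obeys the same bound. Summing,

$$|w-w_n|(t,m(t)+z)\le Ce^{-\delta n/4-z/2}\qquad(t\ge n).\tag{9}$$

Linear comparison also gives $w_n(n,y)=O(e^{-\theta y})$. By Bramson's theorem, $w_n(t,m(t)+z)\to U(z-a_n)$ for some $a_n$. Then (9) gives

$$|U(z-a_l)-U(z-a_n)|\le Ce^{-\delta n/4-z/2}\qquad(l\ge n).$$

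Taking $n=1$ and $z$ large shows that $(a_l)$ is bounded above. Taking $z=0$ shows that $U(-a_n)$ converges, with error $O(e^{-\delta n/4})$.

It remains to show that this limit is positive. For large $n$, the last hypothesis gives $w_n(n,y)\ge\frac12$ for $y\le(2-\delta/8)n$. Compare with the solution starting from $\frac12\mathbf 1_{y\le0}$, and note that $m(t)-m(t-n)\to2n$. This gives $a_n\ge-\delta n/8-C$, and hence $U(-a_n)\ge C^{-1}e^{-\delta n/8}$.

For large $n$ this lower bound exceeds the error $O(e^{-\delta n/4})$. So the limit is positive and $a_n\to a\in\mathbb R$. Now (9) completes the proof. ∎

## 5. The exact rate of washout

Let $|x|$ denote the distance from the core. Put $\omega=1$ on the core and $\omega=e^{\beta_jx/2}$ on reach $j$. Let $\mathcal B_\eta$ be the space of continuous complex functions $v$ on $G$ with $e^{\eta|x|}v\to0$ at infinity, with norm $\|v\|_\eta=\sup e^{\eta|x|}|v|$. Compactly supported functions are dense in $\mathcal B_\eta$.

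Let $S(t,s)$ be the evolution operator of the linearised equation, acting on exponentially bounded functions. For $0\le t-s\le T$ it is uniformly bounded in every exponentially weighted supremum norm. To see this, use supersolutions $e^{Ct}\Theta(x)$, where $\Theta>0$ is constant near the core and exponential far out on each reach. Define

$$Pv=e^{\gamma T}\omega^{-1}S(T,0)(\omega v).$$

If $v\ge0$ and $v\not\equiv0$, then $Pv>0$ everywhere. The function $\hat\varphi=\varphi(0,\cdot)/\omega$ has the property that $|v|\le\hat\varphi$ implies $|Pv|\le\hat\varphi$.

**Proposition 8.** *There is $\alpha\in\{0,\frac12,\frac32\}$ such that, for every $\eta>0$, $n^\alpha P^n$ converges in the norm of operators $\mathcal B_\eta\to\mathcal B_{-\eta}$. The limit $\Pi$ satisfies $P\Pi=\Pi P=\Pi$, and $\Pi v>0$ whenever $v\ge0$ and $v\not\equiv0$.*

*Proof.* **Step 1: $P$ is a compact perturbation of decoupled heat flows.** Let $r_j=e^{(\gamma+1-\beta_j^2/4)T}$, which is at most $1$, and let $\Gamma_t$ be the heat kernel on $\mathbb R$. Define $P_0v=0$ on the core, and on reach $j$ define

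$$P_0v(x)=r_j\int_0^\infty\big(\Gamma_T(x-y)-\Gamma_T(x+y)\big)v(y)\,dy .$$

Let $\|v\|_{-\eta}\le1$. On reach $j$, let $v^{\rm odd}$ be the odd extension of $v$, and compare $S(t,0)(\omega v)$ with

$$e^{(1-\beta_j^2/4)t+\beta_j\xi/2}(\Gamma_t*v^{\rm odd})(\xi).$$

Both solve the linearised equation with the same initial values on $x>0$. Both are uniformly bounded at $x=0$ for $t\le T$. By the Barrier argument, their difference is at most $C_Me^{-Mx}$ in absolute value, for every $M$.

Thus $K=P-P_0$ satisfies $|Kv|\le C_Me^{-M|x|}$ for every $M$. Parabolic estimates give local equicontinuity. So $K:\mathcal B_{-\eta}\to\mathcal B_\eta$ is compact. In particular $P$ is bounded on $\mathcal B_\eta$ and on $\mathcal B_{-\eta}$.

**Step 2: continuation of the generating function.** Let $R_0(s)=\sum_{n\ge0}s^nP_0^n$. On reach $j$, the operator $R_0(s)-I$ is convolution of $v^{\rm odd}$ with the kernel whose Fourier transform is

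$$\frac{sr_je^{-T\zeta^2}}{1-sr_je^{-T\zeta^2}} .$$

For $sr_j\notin[1,\infty)$ this is analytic in $s$ with values in $L^1(d\zeta)$, so the kernel is bounded. Hence $R_0(s):\mathcal B_\eta\to\mathcal B_{-\eta}$ is analytic on $\mathbb C\setminus[1,\infty)$.

Near $s=1$, only reaches with $r_j=1$ contribute a singularity. Write $s=e^{-Tk^2}$ with $k$ small and $\operatorname{Re}k>0$. For those reaches the transform is

$$\frac1{T(k^2+\zeta^2)}+F(k^2+\zeta^2),\qquad F(z)=\frac1{e^{Tz}-1}-\frac1{Tz}.$$

The second term is analytic near $k=0$ with values in $L^1(d\zeta)$. On odd functions, the first term acts by the kernel

$$\frac{e^{-k|x-y|}-e^{-k(x+y)}}{2Tk}.$$

This kernel is entire in $k$ and is bounded by $C(x+y)e^{|k|(x+y)}$. So $R_0$ extends analytically to a neighbourhood of $k=0$. Equivalently, it is analytic in $\sqrt{1-s}$ near $0$.

For small $s$,

$$R(s):=\sum_{n\ge0}s^nP^n=R_0(s)\big(I-sKR_0(s)\big)^{-1},$$

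and $KR_0(s)$ is compact on $\mathcal B_\eta$. The analytic Fredholm theorem [St] says that if $I$ minus an analytic family of compact operators is invertible at one point of a connected open set, then its inverse is meromorphic there. Hence $R:\mathcal B_\eta\to\mathcal B_{-\eta}$ is meromorphic on $\mathbb C\setminus[1,\infty)$, and meromorphic in $\sqrt{1-s}$ near $s=1$.

**Step 3: the only singularity in the closed unit disc is $s=1$.** For compactly supported $v$ we have $|P^nv|\le C\hat\varphi$. So $|R(s)v|\le C\hat\varphi/(1-|s|)$ for $|s|<1$. By density, $R$ has no pole in the open disc, its poles on the unit circle are simple, and near $s=1$

$$R(s)=\sum_{i\ge-2}A_i(1-s)^{i/2}.$$

Suppose $s_0\ne1$ is a pole with $|s_0|=1$. Choose a compactly supported $v$ for which

$$h=\lim_{\rho\uparrow1}(1-\rho)R(\rho s_0)v\ne0 .$$

Then $s_0Ph=h$ and $|h|\le C\hat\varphi$. Also $\sum_nP^n|v|=\infty$ wherever $h\ne0$.

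The function $q=P|h|-|h|$ is nonnegative, and

$$\sum_{n<N}P^nq=P^N|h|-|h|\le C\hat\varphi .$$

If $q\not\equiv0$, then $|v|\le CPq$, which contradicts the divergence of $\sum P^n|v|$. So $P|h|=|h|=|Ph|$. Since $P$ is strictly positive, $h$ has constant argument. Then $s_0Ph=h$ forces $s_0=1$, a contradiction.

**Step 4: the coefficients.** We now know that $R$ is analytic in a slit disc $\{|s|<1+\varepsilon\}\setminus[1,\infty)$. A function analytic there and $O(|1-s|)$ at $1$ has Taylor coefficients $O(n^{-2})$ [FO]; the proof by contour integration applies to operator-valued functions. Therefore

$$P^n=A_{-2}+\frac{1+O(1/n)}{\sqrt{\pi n}}A_{-1}-\frac{A_1}{2\sqrt\pi\,n^{3/2}}+O(n^{-2}).$$

We claim that $A_{-2}$, $A_{-1}$ and $A_1$ do not all vanish.

If some $r_j=1$, let $h$ be a positive solution of the Dirichlet heat equation on $\xi>\xi_0$ with compactly supported datum, where $\xi_0$ is large. Then $e^{-\gamma t+\beta_j\xi/2}h$ solves the linearised equation there. By comparison, $P^nv(x)\ge C^{-1}n^{-3/2}$ for some compactly supported $v$ and some $x$. This proves the claim in this case.

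If all $r_j<1$, then $R$ is meromorphic in $s$ near $1$. If $A_{-2}=0$, then $R$ is analytic in a larger disc, and $P^n$ decays exponentially. But

$$P^n\big(\varphi_l(0)/\omega\big)\ge e^{(\gamma-\gamma_l)nT}\varphi_l(0)/\omega$$

and $\gamma_l\to\gamma$, a contradiction. The claim follows.

So $n^\alpha P^n\to\Pi\ne0$ for one of the three values of $\alpha$. Clearly $\Pi\ge0$ and $P\Pi=\Pi P=\Pi$. Choose a compactly supported $v'\ge0$ with $\Pi v'\ne0$. If $v\ge0$ and $v\not\equiv0$, then $v'\le CPv$. Hence $\Pi v=\Pi Pv\ne0$, and so $\Pi v=P\Pi v>0$. This also shows that $\alpha$ does not depend on $\eta$. ∎

**Proposition 9.** *If $\gamma>0$, then $t^\alpha e^{\gamma t}u-\psi\to0$ locally uniformly, where $\psi$ is a positive periodic solution of (2). Moreover, $\psi\le C_\eta\,\omega e^{\eta|x|}$ for every $\eta>0$.*

*Proof.* For $\theta\ge0$, use (4) and Barrier with $k=\beta_j/2-\theta$ and $\mu=\theta^2-\gamma$. This gives

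$$u\le C_\theta\,\omega\,e^{(\theta^2-\gamma)t-\theta|x|}.$$

Let $B=\max|\beta_j|$, and choose $\rho\in(0,1)$ with $\delta:=\rho\gamma-4\rho^2B^2>0$. In the inequality $u^2\le u\cdot u^\rho$, bound the first factor using $\theta=2\rho B$ and the second using $\theta=0$. We obtain

$$e^{\gamma t}u^2/\omega\le Ce^{-\delta t-\rho B|x|}.$$

Fix $\eta\in(0,\rho B)$ and put $v_n=e^{\gamma nT}u(nT)/\omega$. The nonlinear remainder in (1) is $O(u^2)$. So Duhamel's formula gives

$$v_{n+1}=Pv_n-q_n,\qquad\|q_n\|_\eta\le Ce^{-\delta nT}.$$

For every $N<n$ we have $v_n=P^{n-N}v_N-\sum_{i=N}^{n-1}P^{n-1-i}q_i$. Since $n/(n-i)\le i+1$, Proposition 8 and dominated convergence give

$$n^\alpha v_n\to\hat\psi:=\Pi v_N-\sum_{i\ge N}\Pi q_i\quad\text{in }\mathcal B_{-\eta}.$$

The limit is independent of $N$, nonnegative, and fixed by $P$. Use (5) with $\varepsilon=\delta/2$. At any fixed point,

$$\hat\psi\ge C^{-1}e^{-\delta NT/2}-Ce^{-\delta NT},$$

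which is positive for large $N$. Put $\psi(t)=T^\alpha e^{\gamma t}S(t,0)(\omega\hat\psi)$. Duhamel's formula on $[nT,(n+1)T]$ gives the convergence at intermediate times. ∎

## 6. Proof of Theorem 3(b)–(d)

Fix a reach with $\beta>-2$. Let $\chi(x)$ be a smooth cutoff with values in $[0,1]$, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. Extended by zero, $\chi u$ solves (6) on $\mathbb R$ up to an error $E$. This error is supported in $1\le x\le2$ and satisfies $|E|\le C(u+|u_x|)$.

### The invasion front

Take $y=\xi-\beta t$. For $t\ge1$, the error $E$ is bounded and supported where $y=-\beta t+O(1)$. Choose $\sigma\in(\max(1,-\beta),2)$ and any $\theta>1$. Barrier and Spreading give the remaining hypotheses of Lemma 7. Hence, for some $C^+$ and every $M$,

$$u-U(\xi-X^+)\to0\quad\text{uniformly for }\xi\ge X^+-M.\tag{10}$$

If $\gamma<0$, then for large $t$ the solution is bounded below on the curves $x=0$ and $\xi=X^+$. By Filling, $u\ge1-\varepsilon$ for $R\le x\le X^+-R$ and large $t$. In particular $p\ge1-\varepsilon$ for $x\ge R$. Together with Theorem 1 and (10), this proves (b).

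In the rest of this section $\gamma\ge0$, so $\beta\ge2$, and we take $y=\beta t-\xi$.

### The case $\gamma=0$

By (10) and Filling, it suffices to bound $u$ below on the rays $\xi=\varepsilon t$ for small $\varepsilon>0$. If $\beta=2$, Spreading does this.

If $\beta>2$, let $c=\beta-\varepsilon>2$. At $x=0$, the wave $U_c(y-ct)$ decays exponentially in $t$. By (5), $u$ decays there more slowly than any exponential. At $y=0$ we have $u\to1$. So for small $\delta$ and large $t$, comparison gives $u\ge\delta U_c(y-ct)$ between these two curves. Thus $u\ge\delta/2$ on $\xi=\varepsilon t$, which proves (c).

### The retreat front

Let $\gamma>0$. By (10) and Filling, (d) follows once we prove that, for every $M$,

$$u-U_c(X^--\xi)\to0\quad\text{uniformly for }\xi\le X^-+M.\tag{11}$$

**Case $\gamma>\beta-2$.** By (4) and interior estimates, $|E|\le Ce^{-\gamma t}$. The support of $E$ lies where $y=\beta t+O(1)$. Choose $\theta>1$ and $\sigma\in(1,2)$ with $\theta(\beta-\sigma)\le\gamma$. Then Lemma 7 applies and gives (11) with $c=2$ and $\tau=\frac32$.

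**Case $\gamma\le\beta-2$.** The number $\kappa$ is the smaller root of $k^2-\beta k+1+\gamma$. So $0<\kappa\le1<\beta/2$, and $\kappa=1$ exactly when $\gamma=\beta-2$. Put $c=\kappa+1/\kappa$ and $d=\beta/2-\kappa>0$. Note that $\kappa(\beta-c)=\gamma$.

*Step 1: the behaviour of $\psi$ far downstream.* We have $\psi_t=\psi_{\xi\xi}-\beta\psi_\xi+(1+\gamma)\psi$. For large $\xi$, the $n$-th Fourier coefficient of $\psi$ in $t$ is a combination of

$$\exp\Big[\Big(\beta/2\pm\sqrt{d^2+2\pi in/T}\Big)\xi\Big].$$

The square root has real part at least $d$. So the growth bound in Proposition 9, with $\eta<d$, excludes the plus sign. For $n\ne0$ the real part exceeds $d$ by a fixed amount. As $\psi$ is smooth and positive, summing the Fourier series gives

$$\psi=Ae^{\kappa\xi}(1+o(1))\quad\text{as }\xi\to\infty,\text{ uniformly in }t,\qquad A>0.\tag{12}$$

*Step 2: a whole-line solution with the same boundary values.* Let $w$ solve (6) on $\mathbb R$ with a continuous datum $0\le w_0\le1$, where $w_0=1$ for $y\le0$ and

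$$w_0(y)=A(2d)^\alpha y^{-\alpha}e^{-\kappa y}\quad\text{for large }y.$$

The solution of the linearised equation with this datum is

$$Z(t,y)=e^{-\kappa(y-ct)}\int_{\mathbb R}\Gamma_t(y-2\kappa t-z)\,e^{\kappa z}w_0(z)\,dz .$$

The function $e^{\kappa z}w_0(z)$ is bounded. At $y=\beta t-R$, the Gaussian is centred at $z=2dt-R$. Hence, for fixed $R$,

$$Z(t,\beta t-R)\sim At^{-\alpha}e^{\kappa R-\gamma t}.\tag{13}$$

Fix $0<\rho<\min(1,\gamma/2)$. Since $w\le\min(1,Ce^{-\kappa(y-ct)})$,

$$0\le(\partial_t-\partial_y^2-1)(Z-w)=w-f(w)\le Ce^{-(1+\rho)\kappa(y-ct)}.$$

The function $W=e^{-(1+\rho)\kappa(y-ct)+2\rho^2t}$ satisfies

$$(\partial_t-\partial_y^2-1)W=\big(\rho+2\rho^2-\rho(1+\rho)\kappa^2\big)W\ge\rho^2W .$$

So $0\le Z-w\le CW$. At $y=\beta t-R$ this error is $O(e^{-\gamma t-\rho(\gamma-2\rho)t})$. Thus (13) also holds with $w$ in place of $Z$.

*Step 3: comparison.* Fix $\varepsilon>0$. By Proposition 9, (12) and Step 2, there are $R$ and $t_0$ such that

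$$(1+\varepsilon)^{-1}\le u/w\le1+\varepsilon\quad\text{on }y=\beta t-R,\quad t\ge t_0 .$$

Let $H(t,y)=V(t-t_0,y-\beta t_0)$, which equals $1$ for $y\le\beta t_0$ at time $t_0$. Both $(1+\varepsilon)w+H$ and $(1+\varepsilon)u+H$ are supersolutions in the region $y\le\beta t-R$, $t\ge t_0$. They dominate $u$ and $w$ respectively on its parabolic boundary. Therefore

$$|u-w|\le\varepsilon+H\quad\text{in this region.}$$

Either $c>2$, or $c=2$ and $\tau=(1+\alpha)/2\le\frac54$. In both cases $ct-\tau\log t-m(t)\to\infty$. By (7), $H\to0$ uniformly for $y\ge ct-\tau\log t-M$. On the remaining part $\xi\le R$ of the reach, both $u$ and $w$ tend to $0$.

Since $\varepsilon$ is arbitrary, $u-w\to0$ uniformly on the part of the reach where $y\ge ct-\tau\log t-M$. Part 2 of Bramson's theorem, applied to $w$, now gives (11). This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 4

### A weighted energy inequality

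Let $\Psi$ be a continuous function on $G$ with constant slope $k_e$ along each oriented edge $e$. We claim that

$$\gamma+1\ \ge\ \frac1T\int_0^T\min_e\big(b_e(t)k_e-k_e^2\big)\,dt.\tag{14}$$

Put $v=e^{-\Psi}\varphi_n$. Multiply the equation for $\varphi_n$ by $a_ee^{-2\Psi}\varphi_n$ and integrate over $G_n$. The vertex condition cancels the boundary terms from the diffusion, and we obtain

$$\frac12\frac d{dt}\int av^2=-\int av_x^2-\int ab\,vv_x+\int a\,(k^2-bk+1+\gamma_n)v^2 .$$

The term $\int ab\,vv_x$ vanishes, because $v$ is continuous and the flow is conserved at each vertex. Divide by $\int av^2$, integrate over one period, and let $n\to\infty$. This proves (14).

### Part (a)

*Sufficiency.* Suppose all $b_e\ge2$ and (3) holds. These conditions are invariant under scaling, so we may take $M=1$.

Replace each finite edge by two arcs: one with the flow, of weight $\ell_e\kappa_e^+$, and one against it, of weight $-\ell_e\kappa_e^-$. By (3), applied to reversed cycles, no closed walk has negative weight. Let $\Psi(v)$ be the least weight of a walk from a fixed vertex to $v$.

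Interpolate $\Psi$ linearly on finite edges, and give it slope $1$ along the flow on the reaches. Then $k_e\in[\kappa_e^-,\kappa_e^+]$ on every edge, so $b_ek_e-k_e^2\ge1$. By (14), $\gamma\ge0$.

*Necessity.* Suppose $\gamma\ge0$ on $MG$ for a sequence $M\to\infty$. Averaging $\varphi$ in time gives a positive function $\phi$ that satisfies the vertex conditions and $\phi''-b_e\phi'+\phi\le0$. On the edge $e$, the function $h=e^{-b_ex/2}\phi$ satisfies

$$h''\le(b_e^2/4-1)h.$$

Since $h>0$ on arbitrarily long intervals, Sturm comparison gives $b_e\ge2$. Put $d_e=\sqrt{b_e^2/4-1}$.

On the unit interval at the start of $e$, the maximum principle gives

$$h(x)\ge h(0)\,\frac{\sinh d_e(1-x)}{\sinh d_e},$$

where the quotient means $1-x$ if $d_e=0$. The analogous bound holds at the other end. Thus $\partial_e\phi(v)\ge-C\phi(v)$ for every edge $e$ at every vertex $v$. The vertex condition then gives $|\partial_e\phi(v)|\le C\phi(v)$, with $C$ independent of $M$.

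On a finite edge of length $\ell=M\ell_e$, variation of constants gives

$$h(\ell)\le h(0)\cosh d_e\ell+h'(0)\frac{\sinh d_e\ell}{d_e}\le C(1+\ell)e^{d_e\ell}h(0).$$

The same holds with the ends exchanged. Therefore

$$M\ell_e\kappa_e^--O(\log M)\ \le\ \log\frac{\phi(\text{head of }e)}{\phi(\text{tail of }e)}\ \le\ M\ell_e\kappa_e^++O(\log M).$$

The increments of $\log\phi$ around a cycle sum to zero. Dividing by $M$ and letting $M\to\infty$ gives (3).

So if either condition fails, then $\gamma<0$ for all large $M$.

### Part (b)

On a tree the slopes $k_e$ can be prescribed freely. Taking $k_e=1$ in (14) gives the first assertion.

On a star with synchronous flow, this shows that washout occurs if all mean speeds are at least $2$. The converse follows from $\gamma\le\beta_j^2/4-1$. By Theorem 3, $p\equiv1$ exactly when all mean inflow speeds are below $2$. In the remaining cases $0<p<1$.

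On a star with steady flow, (14) with $k_e=b_e/2$ gives $\gamma\ge\min b_e^2/4-1$, and Theorem 3 gives the reverse inequality.

To find $\alpha$, let $z$ solve the linearised equation with datum $u_0$, and put $v=e^{\gamma t}z/\omega$. On reach $j$,

$$v_t=v_{xx}-d_j^2v,\qquad d_j^2=\beta_j^2/4-1-\gamma\ge0 .$$

Conservation of flow gives $\sum_ja_j\partial_jv=0$ at the vertex. Taking Laplace transforms, with $k_j=\sqrt{s+d_j^2}$, we find

$$\int_0^\infty e^{-st}v(t,0)\,dt=\frac{\sum_ja_j\int_0^\infty e^{-k_jx}v_j(0,x)\,dx}{\sum_ja_jk_j}.$$

If the speeds are not all equal, then some $d_j>0$, and the right side stays bounded as $s\downarrow0$. Since $v(t,0)\asymp t^{-\alpha}$ by Proposition 8, we must have $\alpha=\frac32$.

### Part (c)

Take all cross-sections equal to $1$. Let the outflow have speed $2B$, and let the two tributaries have speeds $b_1(t)$ and $b_2(t)=2B-b_1(t)$.

Set $b_1=0$ on $[0,T/2-1]$. On $[T/2-1,T/2]$, let $b_1$ rise to $2B$ along a smooth profile that is constant near both ends and independent of $T$. Extend it by $b_1(t+T/2)=2B-b_1(t)$. Both tributaries then have mean speed $B$.

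Let $\chi_i=\sin(x/2)$ on the segment $0\le x\le2\pi$ of tributary $i$, and $\chi_i=0$ elsewhere. While the first tributary is still, comparison gives

$$S(T/2-1,0)\chi_1\ge e^{\frac34(T/2-1)}\chi_1 .$$

By strict positivity, $S(T/2,T/2-1)\chi_1\ge\delta\chi_2$, with $\delta>0$ independent of $T$. The second half-period is symmetric. Hence, for large $T$,

$$S(T,0)\chi_1\ge\delta^2e^{\frac34(T-2)}\chi_1\ge2\chi_1 .$$

By (4), $\gamma<0$, so the population persists. ∎

## References

- [AMPP] E. Álvarez, M. Murillo-Arcila, R. Ponce, J. C. Pozo, *Logarithmic Bramson correction for Fisher–KPP equations on homogeneous trees*, arXiv:2609.33805.
- [vB] J. von Below, *Classical solvability of linear parabolic equations on networks*, J. Differential Equations 72 (1988).
- [Br] M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983), no. 285.
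- [DLPZ] Y. Du, B. Lou, R. Peng, M. Zhou, *The Fisher-KPP equation over simple graphs: varied persistence states in river networks*, J. Math. Biol. 80 (2020); arXiv:1809.06961.
- [FO] P. Flajolet, A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990).
- [GL] L. Girardin, K.-Y. Lam, *Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems*, Proc. London Math. Soc. 119 (2019).
- [He] P. Hess, *Periodic-Parabolic Boundary Value Problems and Positivity*, Longman, 1991.
- [HS] M. Holzer, A. Scheel, *Accelerated fronts in a two-stage invasion process*, SIAM J. Math. Anal. 46 (2014).
- [Hu] Y. Hu, *Periodic Fisher-KPP equations on a regular tree*, arXiv:2611.01842.
- [JK] A. Jensen, T. Kato, *Spectral properties of Schrödinger operators and time-decay of the wave functions*, Duke Math. J. 46 (1979).
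- [JPS] Y. Jin, R. Peng, J. Shi, *Population dynamics in river networks*, J. Nonlinear Sci. 29 (2019); arXiv:1904.07395.
- [LW] K.-Y. Lam, C.-H. Wu, *On the logarithmic correction of transition fronts in shifting environments*, arXiv:2509.11521.
- [MJ] H. Matano, S. Jimbo, *Front propagation on a general metric graph*, arXiv:2505.24418.
- [Mü] S. Müller, *Recurrence for branching Markov chains*, Electron. Commun. Probab. 13 (2008).
- [Pi] R. Pinsky, *Positive Harmonic Functions and Diffusion*, Cambridge University Press, 1995.
- [Ra] J. M. Ramirez, *Population persistence under advection-diffusion in river networks*, J. Math. Biol. 65 (2012); arXiv:1103.5488.
- [RT] L. Rossi, O. Tough, *Sharp dimension threshold for unique FKPP steady states and BBM recurrence*, arXiv:2610.17121.
- [St] S. Steinberg, *Meromorphic families of compact operators*, Arch. Rational Mech. Anal. 31 (1968).
- [Zh] M. Zhang, *Sharp asymptotics for the KPP equation with some front-like initial data*, arXiv:2505.10580.
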